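# Electronic Raman Scattering in Superconductors as an Inverse Problem for the Anisotropic Energy Gap

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when polarized Raman spectra fix the energy gap of a clean, weak-coupling, tetragonal superconductor, without assuming any functional form for the gap. For the cylindrical Fermi surface and the $t$–$t'$ band, the $B_{1g}$, $B_{2g}$ and screened $A_{1g}$ pair-breaking spectra determine a continuous, piecewise smooth $|\Delta|$ if and only if it takes almost every value at most twice on an octant of the Fermi surface. We give an explicit reconstruction with an error bound, and construct isospectral gaps whenever the condition fails. The reconstruction extends to unknown pairing and Fermi-liquid interactions as $T\to T_c$, and to separable final-state interactions of unknown strength at $T=0$. Spectra at small in-plane momentum transfer determine every $|\Delta|$.

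## I. Introduction

The variation of the energy gap around the Fermi surface is a central constraint on any pairing mechanism. Thermodynamic measurements give the distribution of gap values, but not where these values occur. Raman scattering adds this information, since its intensity,

$$
I_\mu(\omega)\propto[1+n(\omega)]\,\chi''_\mu(\omega), \tag{1}
$$

involves a vertex $\gamma_\mu({\bf k})$ selected by the photon polarizations. Here $n$ is the Bose function.

Devereaux and Einzel [1], building on Refs. [2–4], calculated the gauge-invariant response for four model gaps. The results differed so clearly that they proposed Raman scattering as a unique identifier of the size and symmetry of the gap. The calculation of spectra from a given gap has since been extended to disorder and strong correlations [5], to multiband systems with vertex corrections [6], and to general Bogoliubov–de Gennes Hamiltonians [7].

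The passage from spectra back to the gap still relies on trial functions. The nonmonotonic $d$-wave gap of the electron-doped cuprates was proposed, disputed and defended in this way [8–10]. The screened $A_{1g}$ spectrum has been hard to use because it is very sensitive to higher harmonics [11]. Raman data have been inverted for the electron–boson spectrum [12], but we know of no uniqueness criterion for the gap.

This paper supplies one, within the weak-coupling theory of Ref. [1]. There are five main results.

1. The $B_{1g}$ and $B_{2g}$ spectra determine $|\Delta|$ exactly when it is monotonic on an octant.
2. For a class of bands that admits higher harmonics, one further number from the $A_{1g}$ spectrum determines any gap with one turning point.
3. For both bands used in Ref. [1], screening can be undone exactly. The three spectra then determine $|\Delta|$ exactly when almost every value occurs at most twice.
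4. These results apply to the gap function at $T_c$ even when the interactions are unknown and nonseparable.
5. Finite momentum transfer removes the remaining ambiguity in $|\Delta|$.

We use two classical tools: Abel inversion, and Markov's principle that a set defined by a polynomial inequality is fixed by finitely many moments [13]. Stability estimates for such sets are given in Ref. [14]. The weakening of Fermi-liquid corrections near $T_c$ is known from the collective modes of $^3$He [15]. A related reconstruction from sound attenuation was proposed by Pokrovskii and Toponogov [16].

Section II sets up the response and removes the vertex corrections. Section III treats the band structure and screening. Section IV solves the inverse problem, Sec. V applies the solution to various pair states, and Sec. VI concludes. The Appendices treat vertex corrections, isospectral gaps and finite momentum transfer.

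## II. The gauge-invariant response and its inversion

### A. Formalism

We consider collisionless singlet pairing with particle–hole symmetry on one closed Fermi line of a tetragonal layer. The Fermi line and the vertices $\gamma_1,\gamma_2,\gamma_A$ of the $B_{1g}$, $B_{2g}$, $A_{1g}$ channels are known and real analytic, and $\gamma_A$ is not constant. Brackets denote the normalized Fermi-surface average, and responses are in units of the density of states.

By a *gap* we mean any nonzero measurable function $g=2|\Delta|$ that has the symmetry of the lattice and is bounded by some $G$. It is specified on one octant, and gaps equal almost everywhere are identified. A gap is *regular* if it is continuous and piecewise $C^1$. It is *determined* by certain data if no other gap, regular or not, gives the same data.

Let ${\cal E}=(\xi^2+g^2/4)^{1/2}$ and $\theta=\tanh({\cal E}/2T)/2{\cal E}$. For a weight $p({\bf k})$, define

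$$
\lambda(z;g)=g^2\!\int\! d\xi\,\frac{\theta}{4{\cal E}^2-z^2},\qquad m[p]=\langle p\,\lambda\rangle . \tag{2}
$$

With $p_i=\gamma_i^2$, the screened pair approximation at ${\bf q}\to0$ is [1,3]

$$
\chi^0_1=m[p_1],\qquad \chi^0_2=m[p_2],\qquad \chi^0_A=m[\gamma_A^2]-\frac{m[\gamma_A]^2}{m[1]} . \tag{3}
$$

In a stable state the spectrum $\chi''(\omega)$ fixes $\chi(z)$ for ${\rm Im}\,z>0$ by the Kramers–Kronig relation.

We need two properties of $\lambda$. First, $\lambda''$ vanishes for $0<\omega<g$, while for $\omega>g$

$$
\lambda''(\omega;g)=a(\omega)\frac{g^2}{\sqrt{\omega^2-g^2}},\qquad a(\omega)=\frac{\pi}{2\omega}\tanh\frac{\omega}{4T}. \tag{4}
$$

Second, for $\Omega>0$, $\lambda(i\Omega;g)$ increases strictly with $g$, starting from zero. This follows on substituting $\xi=gx/2$ in Eq. (2).

### B. Removal of the vertex corrections

Now allow an arbitrary continuous, real symmetric pairing kernel $V$ and an arbitrary bounded Landau interaction $F$, both with the lattice symmetry. We require that the leading eigenvalue of $V$ be attractive and nondegenerate. Put $\tau=(1-T/T_c)^{1/2}$.

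Appendix A shows that $g/\tau$ tends to a limit $g_*$, proportional to the modulus of the leading eigenfunction. It also shows that, with $\sigma={\rm Im}\,z/|z|$, the full response obeys

$$
|\chi_\mu(z)-\chi^0_\mu(z)|\le\frac{\zeta\,\chi^0_\mu(i|z|)}{\sigma^2(\sigma^2-\zeta)},\qquad 
\zeta=\frac{\pi}{8T}\big(\|F\|\max g+\|R\|\,|z|\big), \tag{5}
$$

whenever $\zeta<\sigma^2$. The operator $R$ contains all subleading pairing channels and stays bounded as $T\to T_c$. For $z=\tau x$ we have $\zeta=O(\tau)$, and

$$
\lim_{\tau\to0}\frac{8T_c}{\pi\tau}\chi_\mu(\tau x)=\text{Eq. (3) with }\lambda\text{ replaced by }\frac{g_*^2}{\sqrt{g_*^2-x^2}} . \tag{6}
$$

The new kernel has both properties listed above, with $a=1$. *Every ${\bf q}=0$ result below therefore holds for the determination of $g_*$ from the limiting spectra (6), whatever $V$ and $F$ may be.*

At $T=0$ one can remove final-state interactions of the form $1/\chi_\mu=1/\chi_\mu^0+U_\mu$, with unknown constants $U_\mu$. These include the corrections found for the cylinder in Appendix C of Ref. [1]. We have

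$$
\lambda(i\Omega;g)=\frac{g^2}{\Omega^2\sqrt{1+g^2/\Omega^2}}\Big[\ln\frac{\Omega}{g}+\ln\big(1+\sqrt{1+g^2/\Omega^2}\big)\Big]. \tag{7}
$$

Start at real $\Omega>G$ and continue $n$ times around a circle of constant $|\Omega|$. This adds $2\pi i n\,\alpha[p]$ to $m[p]$, where $\alpha[p]$ is the average of $p$ times the prefactor in Eq. (7). The numbers $\alpha[p_i]$ and $\alpha[\gamma_A^2]-\alpha[\gamma_A]^2/\alpha[1]$ are positive. Hence $|\chi^0_\mu|\to\infty$ and $1/\chi_\mu\to U_\mu$ as $n\to\infty$. Each spectrum thus fixes its own $U_\mu$, and with it $\chi_\mu^0$.

From now on we work with Eq. (3) and drop the superscript.

### C. Abel inversion

Define the level sets $S_E=\{{\bf k}:g({\bf k})\ge E\}$ and their moments $M[p](E)=\langle p\,1_{S_E}\rangle$. For any bounded weight,

$$
N(E)\equiv\langle p\,1_{0<g<E}\rangle=\frac2\pi\int_0^E\! d\omega\,\frac{m''[p](\omega)}{\omega a(\omega)}
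\left[\frac1{\sqrt{E^2-\omega^2}}+\frac{\arccos(\omega/E)}{\omega}\right]. \tag{8}
$$

To check this, insert Eq. (4) for a single value $g<E$. The first term gives $g/E$. The second, integrated by parts, gives $1-g/E$. Averaging with $p$ proves Eq. (8).

Since $M[p](E)=N(E')-N(E)$ for any $E'>G$, the spectrum $m''[p]$ determines $M[p]$. Conversely, $m[p](i\Omega)=\int dE\,M[p](E)\,\partial_E\lambda(i\Omega;E)$.

The bracket in Eq. (8) is positive and equals $\partial_E[(E/\omega)\arccos(\omega/E)]$. Averaging $E'$ over $[G,2G]$ therefore bounds the effect of an error $\delta m''$:

$$
\int_0^G\!|\delta M|\,dE\le\int_0^{2G}\!|\delta N|\,dE\le2G\,\|\delta m\|,\qquad
\|\delta m\|\equiv\int_0^{2G}\frac{|\delta m''|\,d\omega}{\omega^2a(\omega)} . \tag{9}
$$

## III. Band structure, Raman vertices and screening

### A. Conditions on the band

Let $w=p_1+p_2$, assumed positive, and $r=(p_1-p_2)/w$. We use three conditions of increasing strength.

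**(a)** The ratio $r$ is strictly monotonic along the octant.

**(b)** In addition, $(\gamma_A-c)^2/w$ is a strictly convex function of $r$ for every $c$ inside the range of $\gamma_A$.

**(c)** After a shift and rescaling, $u=\gamma_A\in[-1,1]$ is a coordinate on the octant. The weights $p_1,p_2$ are polynomials in $u$ of degree at most two, and their Wronskian does not vanish for $|u|<1$.

A shift of $\gamma_A$ does not change Eq. (3).

Condition (c) implies (a), because $dr/du$ is proportional to the Wronskian. It also implies that $p_1$, $p_2$ and $(u-c)^2$ span all quadratics when $|c|<1$. Otherwise a combination of $p_1$ and $p_2$ would have a double zero at $c$, and the Wronskian would vanish there.

It follows that $(u-c)^2/w$ meets any linear function of $r$ at most twice, so it is strictly convex or strictly concave. Being nonnegative with an interior zero, it is convex. Thus (c) implies (b).

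For the cylinder, $\gamma_1=\cos2\varphi$, $\gamma_2=\sin2\varphi$ and $u=\cos4\varphi$. Then $p_{1,2}=(1\pm u)/2$, and (c) holds. Sufficiently small higher harmonics in the vertices preserve (b), since the relevant second derivative stays close to 2.

Next consider $\epsilon=-2t(c_x+c_y)+4t'c_xc_y$, with $c_i=\cos k_i$. We take $\rho=2t'/t$ with $0<|\rho|<1$, and any chemical potential $\mu$ inside the band except the van Hove value. The Fermi line is

$$
(1-\rho c_x)(1-\rho c_y)=C\equiv1+\rho\mu/2t . \tag{10}
$$

With $s=c_x+c_y$, it gives $c_xc_y=(s+\mu/2t)/\rho$. The effective-mass vertices [1] are then

$$
\gamma_A\propto ts+\mu,\qquad p_1\propto s^2-4c_xc_y,\qquad p_2\propto(1+c_xc_y)^2-s^2 . \tag{11}
$$

Inside the octant, $ds/dc_x=\rho(c_y-c_x)/(1-\rho c_x)\neq0$, so $s$ is a coordinate. Writing $c_i=\tanh\alpha_i$ gives $\gamma_1/\gamma_2\propto\sinh(\alpha_x-\alpha_y)$. Along Eq. (10), $d\alpha_y/d\alpha_x<0$, so the Wronskian does not vanish. This band also satisfies (c).

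### B. Undoing the screening

On the imaginary axis the screened response has the variational form

$$
\chi_A(i\Omega)=\min_c\,m[(\gamma_A-c)^2](i\Omega). \tag{12}
$$

The minimizing $c$ is a weighted mean of $\gamma_A$, and so lies inside its range.

Assume (c), and write $m_j=m[u^j]$ and $M_j=M[u^j]$. Equation (3) gives two linear equations and one quadratic equation for $m_0,m_1,m_2$. We show that only one solution has $m_0>0$ and $|m_1/m_0|<1$.

Let $m$ and $\tilde m$ be two such solutions, viewed as linear functionals on quadratics, with minimizers $c$ and $\tilde c$. The difference $d=\tilde m-m$ annihilates $p_1$ and $p_2$. Since the two minima in Eq. (12) agree,

$$
d[(u-c)^2]\ge0\ge d[(u-\tilde c)^2].
$$

Hence $d[(u-c_*)^2]=0$ for some $c_*$ between $c$ and $\tilde c$. But $p_1$, $p_2$ and $(u-c_*)^2$ span the quadratics, so $d=0$.

By analyticity the $m_j$ are fixed at all frequencies. *Under (c), the three spectra carry exactly the same information as $M_0(E)$, $M_1(E)$ and $M_2(E)$.*

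## IV. Reconstruction of the energy gap

Because $g=\int_0^G1_{S_E}\,dE$, it suffices to find almost every level set. Suppose a function $P$ is positive almost everywhere on $S$ and negative almost everywhere outside it. For any other set $\tilde S$,

$$
\langle P\,(1_S-1_{\tilde S})\rangle=\langle|P|\,1_{S\triangle\tilde S}\rangle, \tag{13}
$$

where $\triangle$ is the symmetric difference. If the two sets have the same moment of $P$, they coincide. This is Markov's principle.

### A. The $B_{1g}$ and $B_{2g}$ channels

Assume (a). If $g$ is monotonic, each $S_E$ is an end segment of the octant, bounded at some $r_E$. Take $P=\pm w(r-r_E)$. This is a combination of $p_1$ and $p_2$, so Eq. (13) fixes $S_E$.

If a regular $g$ is not monotonic, an interval of its values is taken at least twice. By Sard's theorem, one of these values is crossed at two points with nonzero slope. Appendix B then gives a different gap with the same $M[p_1]$ and $M[p_2]$.

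*Under (a), the $B_{1g}$ and $B_{2g}$ spectra determine a regular gap if and only if it is monotonic on the octant.*

### B. An extremal property of the $A_{1g}$ channel

Assume (b), and let $g$ rise and then fall along the octant, so that each $S_E$ is an interval. Let $\tilde g$ be any gap with the same $B_{1g}$ and $B_{2g}$ spectra.

Let $\ell(r)$ be the chord of $(\gamma_A-c)^2/w$ over $S_E$. By convexity, $P=w\ell-(\gamma_A-c)^2$ is positive inside $S_E$ and negative outside. The moments of $w\ell$ agree for the two gaps, so Eq. (13) gives

$$
\tilde M[(\gamma_A-c)^2](E)\ge M[(\gamma_A-c)^2](E),
$$

with equality only if $\tilde S_E=S_E$. If $S_E$ has measure zero, so does $\tilde S_E$, because $M[w]$ is the same for both.

Multiply by $\partial_E\lambda(i\Omega;E)>0$ and integrate over $E$. Choosing $c$ to be the minimizer for $\tilde g$ in Eq. (12), we obtain

$$
\tilde\chi_A(i\Omega)>\chi_A(i\Omega)\quad\text{for every }\Omega>0,\text{ unless }\tilde g=g . \tag{14}
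$$

If $g$ first falls and then rises, apply the argument to the complements of the level sets and use the minimizer for $g$. The inequality is then reversed.

*Under (b), a gap with one turning point is determined by the $B_{1g}$ and $B_{2g}$ spectra together with one value of $\chi_A(i\Omega)$.* That value is the integral $(2/\pi)\int_0^\infty d\omega\,\omega\chi_A''/(\omega^2+\Omega^2)$ of the measured spectrum.

### C. The exact criterion

Assume (c), and let a regular $g$ take almost every value at most twice. For almost every $E$, $g-E$ then changes sign at no more than two points $u_i$. The polynomial $P_E=\pm\prod_i(u-u_i)$ has the sign of $g-E$ and degree at most two. By Sec. III B its moment is known, and Eq. (13) fixes $S_E$.

Suppose instead that a set of values of positive measure is taken at least three times. By Sard's theorem, one of them is crossed at three points with nonzero slope. Appendix B then gives a different gap with the same $M_0,M_1,M_2$. This proves our main result.

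> *For any band satisfying (c), the $B_{1g}$, $B_{2g}$ and screened $A_{1g}$ spectra determine a regular gap if and only if it takes almost every value at most twice on the octant.*

Varying the temperature need not lift the ambiguity. Generate each of two isospectral gaps by its own separable interaction, $V_{kp}=vf_kf_p$, with the same $v$ and with $F=0$. The gap equation involves only the distribution of $|f|$, which is fixed by $M_0$. The two systems then have the same $T_c$, the same thermodynamics, and the same three spectra at every temperature.

### D. Analytic gaps and the pairing symmetry

More is determined if $g^2$ and its competitors are known to be real analytic. This is the case for $g_*$ whenever $V$ is analytic.

Assume (c), and suppose $g$ attains its maximum, or its minimum, at only one point of the closed octant. For $E$ near that value, $S_E$ or its complement is an interval. Equation (13) then forces $\tilde g=g$ near that point, and analyticity forces equality everywhere. *Such a gap is unique among analytic gaps, however often it oscillates.*

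If the extremum lies at an end of the octant, condition (a) and the two $B$ channels suffice. This covers every analytic $d_{x^2-y^2}$ gap without additional nodes.

If $\Delta$ and $\tilde\Delta$ are themselves real and analytic, $\tilde\Delta^2=\Delta^2$ implies $\tilde\Delta=\pm\Delta$. The representation is then fixed as well. The sign is here inferred from smoothness, since Eq. (3) contains only $|\Delta|$.

### E. Stability

Let $g$ satisfy the criterion of Sec. IV C, with $h=g^2$ twice continuously differentiable in $u$. Put

$$
K=\max\big(G^2,\ \max|h'|,\ \tfrac12\max|h''|\big).
$$

The remainder formula for interpolation at zero, one or two points gives $|g^2-E^2|\le K|P_E|$. The coefficients of $1,u,u^2$ in $P_E$ are bounded by $1,2,1$. For any gap $\tilde g\le G$, Eq. (13) yields

$$
\tfrac12\langle(\tilde g^2-g^2)^2\rangle=\int_0^G\!2E\,\langle|g^2-E^2|\,1_{S_E\triangle\tilde S_E}\rangle\,dE
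\le2GK\!\int_0^G\!\big(|\delta M_0|+2|\delta M_1|+|\delta M_2|\big)dE .
$$

Using Eq. (9),

$$
\langle(\tilde g^2-g^2)^2\rangle\le8KG^2\big(\|\delta m_0\|+2\|\delta m_1\|+\|\delta m_2\|\big). \tag{15}
$$

The root-mean-square error in $g^2$ thus grows at most as the square root of the error in the unscreened spectra. No smoothness of $\tilde g$ is needed.

For a monotonic gap under (a), the same argument uses only directly measured spectra. With $K=\max(G^2,\max|dh/dr|)$, it gives

$$
\langle w(\tilde g^2-g^2)^2\rangle\le16KG^2\big(\|\delta\chi_1\|+\|\delta\chi_2\|\big). \tag{16}
$$

### F. Finite momentum transfer

The limit of two crossings arises because the spectra at ${\bf q}=0$ supply only three moments. An in-plane momentum transfer supplies infinitely many. Appendix C proves the following, in the pair approximation at $T=0$.

*For the cylinder and the $t$–$t'$ band, every gap is determined by the $B_{2g}$ spectra alone, taken along any sequence of nonzero momenta ${\bf q}\parallel\hat{\bf x}$ tending to zero.*

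## V. Results for various pair states

### A. Explicit solution for the cylinder

Here $m_0=\chi_1+\chi_2$, $m_1=\chi_1-\chi_2$ and $m_2=\chi_A+m_1^2/m_0$. Equation (8) gives the Fourier coefficients $C_n=\langle1_{S_E}\cos4n\varphi\rangle$ as $C_0=M_0$, $C_1=M_1$ and $C_2=2M_2-M_0$.

Let $0<C_0<1$. If $S_E$ is an interval $[\varphi_-,\varphi_+]$, direct integration gives

$$
4\varphi_\pm(E)=\arccos\frac{\pi C_1}{2\sin(\pi C_0/2)}\pm\frac{\pi C_0}{2}. \tag{17}
$$

If its complement is an interval, replace $(C_0,C_1)$ by $(1-C_0,-C_1)$. Equation (17) traces out the gap as $E$ varies.

An arbitrary set shares its $C_0$ and $C_1$ with some interval, found by sliding an interval of the right length along the octant. The same is true of its complement. Comparing with these intervals through Eq. (13) gives the Markov inequalities

$$
\pi C_1^2\cot\frac{\pi C_0}{2}-\frac{\sin\pi C_0}{\pi}\ \le\ C_2\ \le\ \frac{\sin\pi C_0}{\pi}-\pi C_1^2\tan\frac{\pi C_0}{2}. \tag{18}
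$$

Equality holds on the left only for intervals, and on the right only for their complements.

The criterion can therefore be tested on the spectra themselves. If one bound is attained at almost every such $E$, the gap is unique and is given by Eq. (17). If Eq. (18) is violated, no gap of any form reproduces the spectra with these vertices.

### B. Monotonic and nonmonotonic gaps

The four states of Ref. [1] are isotropic $s$, $d_{x^2-y^2}$, $s+id$, and $\Delta_0+\Delta_1\cos^42\varphi$ with positive coefficients. All have monotonic magnitudes. The two $B$ spectra therefore distinguish each of them from every other gap magnitude.

For $\Delta\propto\cos2\varphi-b\cos6\varphi$, put $x=\cos2\varphi$, so that $\Delta\propto(1+3b)x-4bx^3$ on $0\le x\le1$. Counting crossings gives:

| Range of $b$ | Determined by $B_{1g}$, $B_{2g}$ | Determined by all three spectra |
|---|---|---|
| $-1/3\le b\le1/9$ | yes | yes |
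| $1/9<b\le1$ | no | yes |
| otherwise | no | no |

The gap fitted to the electron-doped cuprates in Ref. [10] has one interior maximum and behaves like the middle row. Unless analyticity is assumed, even a perfect fit in both $B$ channels would not establish it. The $A_{1g}$ spectrum would decide the question through Eq. (14).

### C. Isospectral states of different symmetry

The gaps $\Delta_0\cos6\varphi$, $\Delta_0\sin6\varphi$, $\Delta_0\cos8\varphi$ and $\Delta_0\sin8\varphi$ belong to $B_{1g}$, $B_{2g}$, $A_{1g}$ and $A_{2g}$, respectively. Their magnitudes have the same distribution and have period $\pi/6$ or $\pi/8$. Hence $\langle\lambda\cos4\varphi\rangle=\langle\lambda\cos8\varphi\rangle=0$, and all four give

$$
\chi_1=\chi_2=\chi_A=\tfrac12\langle\lambda\rangle .
$$

Without a restriction on the gap, the spectra at ${\bf q}=0$ do not identify even its symmetry.

## VI. Conclusions

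The proposal of Ref. [1], that Raman spectra identify the gap uniquely, holds for a class that we have characterized exactly for both bands considered there. Within that class the magnitude follows from the spectra without trial functions. Outside it there are always isospectral gaps, which finite momentum transfer separates.

These results assume known vertices, a single two-dimensional sheet, particle–hole symmetry and no quasiparticle damping. Equation (6) requires a window in which the scattering rate is much smaller than $\Delta(T)$, while $\Delta(T)\ll T_c$. Such a window is more plausible in clean low-$T_c$ materials than in the cuprates. The removal of $U_\mu$, the result for analytic gaps and the finite-${\bf q}$ result rely on analytic continuation, and we claim no stability for them. We have not analyzed experimental data.

## Appendix A: Vertex corrections near $T_c$

We use Anderson's pseudospin equations [17], which sum the ladder diagrams. In this Appendix all $\xi$ integrals carry the BCS cutoff. The kernels $V$ and $F$ act on even functions through the Fermi-surface average, and attraction corresponds to $V>0$.

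With $\Theta=\int\theta\,d\xi$, the gap equation is $\Delta=V\Theta\Delta$. The function $\Theta$ is smooth in $T$ and $\Delta^2$, with negative derivatives. Bifurcation from a simple eigenvalue [18] gives a real branch $\Delta=\kappa[f+o(1)]$, where $f$ is the leading eigenfunction. Projection on $f$ gives, to leading order,

$$
\kappa^2\langle f^4\rangle\,\partial_{\Delta^2}\Theta=(T_c-T)\langle f^2\rangle\,\partial_T\Theta .
$$

Thus $g/\tau\to g_*\propto|f|$ uniformly.

The pseudospin obeys $\dot{\bf S}=2{\bf H}\times{\bf S}$. In equilibrium, ${\bf H}=(\Delta,0,\xi)$ and ${\bf S}=-2\theta{\bf H}$. The amplitude channel decouples by particle–hole symmetry, so we take $\delta{\bf H}=(0,D,\delta\epsilon)e^{-izt}$.

Write $\delta{\bf S}=X(\xi,0,-\Delta)/{\cal E}+Y(0,1,0)$. The linearized equations are

$$
izX=2{\cal E}(Y+2\theta D),\qquad -izY=2{\cal E}X-4\theta\Delta\,\delta\epsilon .
$$

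Define $I(z)=\int d\xi\,\theta/(4{\cal E}^2-z^2)$ and $j=I(2\Delta\delta\epsilon+izD)$. Solving and integrating over $\xi$ gives

$$
\delta n\equiv\tfrac12\!\int\!\delta S_3\,d\xi=-2\Delta j,\qquad \tfrac12\!\int\! Y\,d\xi=-\Theta D+izj .
$$

Self-consistency requires

$$
\delta\epsilon=\gamma+F\delta n+\text{const},\qquad (1-V\Theta)D=-izVj, \tag{A1}
$$

where the constant is the Coulomb potential. Multiplying the second equation by $\Theta\Delta$ and averaging gives $\langle\Delta j\rangle=0$, which is charge conservation.

The symmetric operator $A=\Theta^{1/2}V\Theta^{1/2}$ has the eigenvector $\Theta^{1/2}\Delta$ with eigenvalue 1. As $T\to T_c$, it converges in norm to $V$ divided by its leading eigenvalue. The rest of its spectrum therefore stays away from 1. With $Q$ the projector orthogonal to that eigenvector, the operator

$$
R=\Theta^{-1/2}A(1-A)^{-1}Q\,\Theta^{-1/2}
$$

stays bounded, and $D=-izRj+\text{const}\times\Delta$. Equation (A1) becomes

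$$
(I^{-1}+4\Delta F\Delta-z^2R)\,j=2\Delta(\gamma-c),\qquad\langle\Delta j\rangle=0,\qquad\chi=\langle2\Delta\gamma j\rangle, \tag{A2}
$$

where $c$ is fixed by the constraint. Dropping $F$ and $R$ gives Eq. (3). For separable $V$ and $F=0$ this is exact at all $T$, because then $Vj=0$.

Put $I_0=I(i|z|)$ and $b=2\Delta I_0^{1/2}$, and let $\Pi$ be the projector orthogonal to $b$. Then

$$
\chi=\big\langle\Pi b\gamma,\ [\Pi(B+W)\Pi]^{-1}\Pi b\gamma\big\rangle,
$$

$$
B=I_0/I(z),\qquad W=bFb-z^2I_0^{1/2}RI_0^{1/2},\qquad\|\Pi b\gamma\|^2=\chi^0(i|z|).
$$

Since $\theta\le1/4T$, we have $I_0\le\pi/(8T\sqrt{g^2+|z|^2})$. Hence $\|W\|\le\zeta$.

Write $-z^2=|z|^2e^{i\vartheta}$ with $|\vartheta|<\pi$, so that $\cos(\vartheta/2)=\sigma$. The inequality $|4{\cal E}^2-z^2|\ge\sigma(4{\cal E}^2+|z|^2)$ gives $|B|\ge\sigma$. Moreover, $\arg B$ lies between $0$ and $\vartheta$. Therefore ${\rm Re}\,(e^{-i\vartheta/2}B)\ge\sigma^2$.

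The inverses of $\Pi B\Pi$ and $\Pi(B+W)\Pi$ are thus bounded by $\sigma^{-2}$ and $(\sigma^2-\zeta)^{-1}$. The resolvent identity gives Eq. (5).

Finally, rescaling $\xi$ by $\tau$ and using dominated convergence gives $\tau I(\tau x)\to\pi/(8T_c\sqrt{g_*^2-x^2})$, independently of the cutoff. This proves Eq. (6).

## Appendix B: Construction of isospectral gaps

Let $\Phi$ be a vector of $n$ continuous weights. Suppose $g$ crosses a level $E_0>0$ with nonzero slope at interior points $k_1,\dots,k_n$, and that the matrix $J=(\Phi(k_1),\dots,\Phi(k_n))$ is invertible. Invertibility holds for $\Phi=(p_1,p_2)$ under (a), and for $\Phi=(1,u,u^2)$ under (c). We fold one branch of $g$ and compensate by shifting all $n$ branches.

Measure length by the Fermi-surface measure. For small $\delta$, the part of branch $i$ with $E_0\le g\le E_0+\delta$ is an interval $0\le y\le L_i$ starting at $k_i$. Let $\ell_i(E)$ be the position at which $g=E$. The slopes $\ell_i'$ lie between positive constants independent of $\delta$. Define

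$$
\Psi_i(\ell)=\int_0^\ell\Phi\,dy,\qquad H(\boldsymbol\ell)=\sum_i\Psi_i(\ell_i),
$$

continuing $\Psi_i$ outside $[0,L_i]$ with constant slope $\Phi(k_i)$. Then $H(\boldsymbol\ell(E))$ is the contribution of these branches to $\langle\Phi\,1_{E_0\le g<E}\rangle$.

Let $Z$ be the continuous zigzag map of $[0,L_1]$ onto itself with slopes $3,-3,3$. It preserves length and fixes both ends. On $[0,L_1]$, replace $\Psi_1$ by

$$
\tilde\Psi_1(\ell)=\int_{Z(y)<\ell}\Phi\,dy,
$$

and call the resulting sum $\tilde H$. The derivative of $\tilde\Psi_1$ is the mean of $\Phi$ over three points near $k_1$.

By continuity of $\Phi$, both $J^{-1}H$ and $J^{-1}\tilde H$ differ from the identity by maps whose Lipschitz constants vanish as $\delta\to0$. By the contraction principle, $\tilde H$ is invertible for small $\delta$, and $\tilde H^{-1}\circ H$ has the same property. The components of

$$
\tilde{\boldsymbol\ell}(E)=\tilde H^{-1}\big(H(\boldsymbol\ell(E))\big) \tag{B1}
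$$

therefore have slopes between positive constants. They run from $0$ to $L_i$, since $\tilde H=H$ at both ends of the window.

Set $\tilde g=\tilde\ell_1^{-1}(Z(y))$ on branch 1, $\tilde g=\tilde\ell_i^{-1}(y)$ on the other branches, and $\tilde g=g$ elsewhere. Equation (B1) states that $\tilde M[\Phi]=M[\Phi]$ at every level.

The new gap is continuous and lies within $\delta$ of $g$. It differs from $g$ because it is not monotonic on branch 1. The order parameter $\Delta\tilde g/g$ has the same nodes and symmetry as $\Delta$.

If there are $n+1$ crossings, no fold is needed. One may add any small smooth bump to $\ell_{n+1}(E)$ and solve for the other branches by the implicit function theorem. A smooth gap then has an infinite-dimensional family of smooth isospectral partners.

## Appendix C: Finite momentum transfer

Take $T=0$ and ${\bf q}=q\hat{\bf x}$ in the quasiclassical limit $q\ll k_F$. The $B_{2g}$ vertex is odd under $k_y\to-k_y$, so it couples neither to the density nor to the phase mode. With $\eta=qv_x$ and $\xi_\pm=\xi\pm\eta/2$, the response is the bubble [2,3]

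$$
\chi_2''=\frac\pi4\Big\langle p_2\!\int\! d\xi\,\Big(1-\frac{\xi_+\xi_--|\Delta|^2}{{\cal E}_+{\cal E}_-}\Big)\delta(\omega-{\cal E}_+-{\cal E}_-)\Big\rangle
=\Big\langle p_2\,\frac{\omega^2}{\nu^2}\lambda''(\nu;g)\Big\rangle,
$$

where $\nu^2=\omega^2-\eta^2$ and only $\nu^2\ge g^2$ contributes. The second form follows from the substitution $\xi_\pm=|\Delta|\sinh(\alpha\pm\alpha')$.

The measure $\lambda''\,d(\nu^2)/\nu^2$ has total mass $\pi$. For $g=0$ it reduces to a point mass at $\nu=0$, which does not enter Eq. (8). For $\beta>0$,

$$
\int_0^\infty\! d(\omega^2)\,e^{-\beta\omega^2}\frac{\chi_2''}{\omega^2}
=\Big\langle p_2\,e^{-\beta q^2v_x^2}\!\int_0^\infty\! d(\nu^2)\,e^{-\beta\nu^2}\frac{\lambda''(\nu;g)}{\nu^2}\Big\rangle . \tag{C1}
$$

This is entire in $q^2$, so its values on a sequence $q\to0$ fix all its Taylor coefficients. Uniqueness of the Laplace transform and Eq. (8) then give $M[p_2v_x^{2n}](E)$ for every $n\ge0$.

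For two gaps with the same data, let ${\cal D}$ be the signed measure with density $p_2(1_{S_E}-1_{\tilde S_E})$ on a quadrant of the Fermi line. It annihilates all polynomials in $v_x^2$. On the cylinder $v_x^2$ is a coordinate on the quadrant, so ${\cal D}=0$ by the Weierstrass theorem.

For the $t$–$t'$ band, use the coordinate $y=(c_x-\rho)/(1-\rho c_x)$, which lies in $[-1,1]$. Equation (10) gives $v_x^2\propto1-y^2$. All even moments of ${\cal D}$ therefore vanish, and ${\cal D}$ is odd in $y$.

Reflection in the zone diagonal preserves ${\cal D}$. It maps $y$ to $y'$, where

$$
(1+\rho y)(1+\rho y')=C'\equiv(1-\rho^2)^2/C .
$$

Thus $|{\cal D}|$ is invariant under the composition of the two reflections,

$$
U(y)=\frac1\rho\Big[\frac{C'}{1-\rho y}-1\Big].
$$

This map is increasing on $[-1,1]$ and has at most two fixed points.

Invariance means that the distribution function of $|{\cal D}|$ has the same value at $y$ and $U(y)$. It is therefore locally constant in $(-1,1)$ away from the fixed points. Since ${\cal D}$ has no point masses, it vanishes. As $p_2>0$ almost everywhere, $\tilde S_E=S_E$ for all $E>0$, and $\tilde g=g$.

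## References

[1] T. P. Devereaux and D. Einzel, Phys. Rev. B **51**, 16336 (1995); arXiv:cond-mat/9408019.

[2] A. A. Abrikosov and L. A. Fal'kovskii, Sov. Phys. JETP **13**, 179 (1961).

[3] M. V. Klein and S. B. Dierker, Phys. Rev. B **29**, 4976 (1984).

[4] H. Monien and A. Zawadowski, Phys. Rev. B **41**, 8798 (1990).

[5] T. P. Devereaux and R. Hackl, Rev. Mod. Phys. **79**, 175 (2007).

[6] T. Cea and L. Benfatto, arXiv:1606.04784; S. Maiti, A. V. Chubukov and P. J. Hirschfeld, arXiv:1703.02170.

[7] Y. Yamazaki and T. Morimoto, arXiv:2602.05607.

[8] G. Blumberg *et al.*, Phys. Rev. Lett. **88**, 107002 (2002).

[9] F. Venturini, R. Hackl and U. Michelucci, Phys. Rev. Lett. **90**, 149701 (2003).

[10] I. Eremin, E. Tsoncheva and A. V. Chubukov, arXiv:0709.4146.

[11] T. P. Devereaux, A. Virosztek and A. Zawadowski, arXiv:cond-mat/9602141.

[12] B. Muschler *et al.*, arXiv:1009.1085.

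[13] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (AMS, Providence, 1977).

[14] M. Putinar, arXiv:2008.05595.

[15] J. A. Sauls and J. W. Serene, Phys. Rev. B **23**, 4798 (1981); J. A. Sauls and T. Mizushima, Phys. Rev. B **95**, 094515 (2017).

[16] V. L. Pokrovskii and V. A. Toponogov, Sov. Phys. JETP **13**, 785 (1961); for a review of early work on gap anisotropy, see A. G. Shepelev, Usp. Fiz. Nauk **96**, 217 (1968).

[17] P. W. Anderson, Phys. Rev. **112**, 1900 (1958).

[18] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).
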